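\documentclass[11pt]{article}
\usepackage{times,fullpage,amssymb,amsmath,amsthm,hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\widetilde{O}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\IN}{\mathrm{in}}
\newcommand{\OUT}{\mathrm{out}}
\newcommand{\lbar}{\bar{\ell}}
\newcommand{\io}[2]{\par\smallskip\noindent\hspace*{1.5em}%
\begin{tabular}{@{}lp{0.8\textwidth}@{}}Input: & #1\\ Output: & #2\end{tabular}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{operation}{Operation}

\title{Shaving All the Logs for Bottleneck Assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the bottleneck assignment problem, which dates from the 1950s, the input is an $n\times n$ matrix of real costs, and the goal is a permutation whose largest cost is as small as possible.
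\begin{enumerate}
\item We give a Las Vegas algorithm with $O(n^2)$ expected running time. The best previous bound was $n^2\log^{O(1)}n$, by binary search with the matching or flow algorithms of van den Brand et al.\ [FOCS'20], Bernstein et al.\ [FOCS'25], or Wice [2026].
\item We obtain the same bound for matchings with a prescribed number of edges, and for the bottleneck transportation problem with polylogarithmic integer supplies and demands.
\item For the decision version, we show that polylogarithmically many thresholds, arriving online in decreasing order, can all be tested in $O(n^2)$ \emph{total} time.
\end{enumerate}
Every algorithm has to read a constant fraction of the matrix, so the randomized complexity of bottleneck assignment is $\Theta(n^2)$.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

Bottleneck assignment is one of the oldest problems in combinatorial optimization. Given an $n\times n$ matrix $(c_{uv})$ of real numbers, we want a permutation $f$ of $\{1,\ldots,n\}$ that minimizes $\max_u c_{u,f(u)}$. More generally, given $k\le n$, we want a matching of $k$ rows to $k$ columns whose largest cost is minimum. The \emph{decision problem} asks whether the optimum is at most a given threshold $\theta$. It amounts to computing a maximum matching in the bipartite graph $G_\theta$ formed by the entries with $c_{uv}\le\theta$.

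The problem was introduced by Fulkerson, Glicksberg, and Gross~\cite{FGG53} in 1953, and it is a basic example in Edmonds and Fulkerson's theory of bottleneck extrema~\cite{EF70}. When the costs are distances, the optimum is the $\infty$-Wasserstein distance between two uniform distributions on $n$ points. The book of Burkard, Dell'Amico, and Martello~\cite{BDM09} and the paper of Punnen and Zhang~\cite{PZ09} survey applications, heuristics, and special cases. Our concern is the worst-case time needed to solve the problem exactly for an arbitrary matrix.

\paragraph{Previous Results.}
We work on a RAM with $\Theta(\log n)$-bit words and a source of random words. Costs are accessed only by comparing two of them, in constant time. The notation $\OO$ hides factors of $\log^{O(1)}n$.
\begin{itemize}
\item For the optimization problem:
\begin{itemize}
\item Early algorithms include those of Gross~\cite{Gro59} and of Derigs and Zimmermann~\cite{DZ78}. Binary search with the Hopcroft--Karp algorithm~\cite{HK73} takes $O(n^{2.5}\log n)$ time.
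\item Gabow and Tarjan~\cite{GT88} lowered the bound to $O(n^{2.5}\sqrt{\log n})$, and Punnen and Nair~\cite{PN94} to $O(n^{2.5})$.\footnote{For graphs with $m$ edges, the two bounds are $O(m\sqrt{n\log n})$ and $O(n\sqrt{nm})$.}
\end{itemize}
\item For the decision problem:
\begin{itemize}
\item Feder and Motwani~\cite{FM95} and Cheriyan and Mehlhorn~\cite{CM96} obtained $O(n^{2.5}/\log n)$ time.
\item In FOCS'20, van den Brand et al.~\cite{BLN20} reached $\OO(m+n^{1.5})=\OO(n^2)$ time with an interior point method. For sparse graphs, Chen et al.~\cite{CKL22} obtained $m^{1+o(1)}$ time, and very recently Wice~\cite{Wic26} obtained $\OO(m)$ time.
\item Combinatorial algorithms with running time $n^{2+o(1)}$ were given by Chuzhoy and Khanna~\cite{CK24} and by Bernstein, Blikstad, Saranurak, and Tu~\cite{BBST24}. In FOCS'25, Bernstein, Blikstad, Li, Saranurak, and Tu~\cite{BBLST25} improved this to $O(n^2\log^{19}n)$.
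\end{itemize}
\end{itemize}
With a binary search on top, the near-linear decision algorithms solve bottleneck assignment in $n^2\log^{O(1)}n$ time. We know of no better published bound.

\paragraph{Why Aim for $O(n^2)$?}
This is the best bound possible. Give cost 1 to an $a\times b$ submatrix with $a+b=n+1$, and cost 0 to all other entries. Every permutation meets the submatrix, so the optimum is 1. Lowering any one entry of the submatrix to 0 makes the optimum 0. With $a=\lceil n/2\rceil$, even a randomized algorithm must therefore read $\Omega(n^2)$ entries.

Two obstacles separate the known algorithms from this lower bound. A single decision processes each entry polylogarithmically many times, and the search for the threshold makes $\Theta(\log n)$ decisions. Punnen and Zhang~\cite{PZ09} asked whether the second loss can be avoided for bottleneck flow problems.

\paragraph{New Results.}
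We remove both losses, and solve bottleneck assignment in $O(n^2)$ expected time by a Las Vegas algorithm (Theorem~\ref{thm:main}). The same bound holds for every cardinality $k$, and for bottleneck transportation with polylogarithmic integer supplies and demands (Theorem~\ref{thm:transport}). The algorithm uses fast rectangular matrix multiplication, and we make no claim that it is practical.

\paragraph{Techniques.}
Our algorithm makes many more than $\log n$ decisions. They share what they learn about the matrix, so that an average decision takes much less than $n^2$ time.
\begin{itemize}
\item In Section~\ref{sec:search}, we build a data structure for finding a neighbor of a row in a shrinking set of columns. It uses the idea of Larsen and Williams~\cite{LW17} for online matrix--vector multiplication: remember the sparse submatrices that have been read, and locate the remaining entries by the polynomial method~\cite{AWY15}. Their structure has a start-up cost of $O(n^2Z)$ for a speedup of at most $Z$, which is too much for us. We reduce the start-up cost to $O(n^2)$. The key step is to list unread entries in \emph{constant} time each, by computing short linear sketches with a word-parallel matrix multiplication circuit.
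\item In Section~\ref{sec:decision}, we compute an exact maximum matching in $n^2/\log^{\omega(1)}n$ time, given such a structure. (Liu~\cite{Liu24} used online matrix--vector multiplication for approximate matching.) The framework is that of Bernstein et al.~\cite{BBST24,BBLST25}: a bottom-up weak expander hierarchy with shortcuts, and arc weights derived from a vertex order. We need to control every access to the graph, so we give a version for unit vertex capacities with full proofs.
\item In Section~\ref{sec:opt}, we solve the optimization problem. As in Chan and Hair's algorithms for the Fr\'echet distance~\cite{CH26}, a coarse search first finds an interval that leaves only a small ``bad'' part of the input, which is then handled naively. In our case the coarse search cannot be a binary search, because the data structure survives the deletion of edges but not their insertion. We use a \emph{linear} search from the top.
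\end{itemize}

\paragraph{Conventions.}
Logarithms are in base 2, $n$ exceeds a large constant, and $\lambda=\lceil\log\log n\rceil$. A number $Z$ is \emph{modest} if it is a power of 2 with $\log n\le Z\le 2^{\lambda^{11}}$. We put
\[ K(Z)=2^{c_0\log^2 Z}\]
for a sufficiently large integer constant $c_0$. For modest $Z$, we have $Z^4\le K(Z)=n^{o(1)}$.

A few randomized steps may \emph{err}, each with probability $O(n^{-4})$; we point them out as they appear. In the lemmas, all claims of correctness and all expected time bounds refer to the execution up to the first error. The theorems account for errors.

\section{Neighbor Searching in a Boolean Matrix}\label{sec:search}

Let $Z$ be modest, and let $N$ be a power of 2 with $K(Z)\le N\le 2n$. Let $A$ be an $N\times N$ Boolean matrix whose entries can be read in constant time. A \emph{session} begins with a set $U$ of columns, and then receives an online sequence of the following operations.

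\begin{operation}\label{op:delete}\rm (Deleting a column)
\io{a column $v\in U$.}{none; $v$ is removed from $U$.}
\end{operation}

\begin{operation}\label{op:find}\rm (Finding a neighbor)
\io{a row $u$.}{a column $v\in U$ with $A[u,v]=1$, or a report that there is none.}
\end{operation}

A find is \emph{successful} if it returns a column. Many sessions may be open at once, each with its own set $U$. While no session is open, any ones of $A$ may be changed to zeros without notice. We want $O(N^2/Z)$ time per session, after a total cost of $O(N^2)$ that all sessions share.

By the choice of $c_0$, a term of the form $N\cdot 2^{O(\log^2Z)}$ is $O(N^2/Z^3)$. We call such terms \emph{negligible}.

\subsection{Listing Uncovered Entries}

A \emph{rectangle} is a product $I\times U$ of a set of rows and a set of columns. We first show how to list the part of a rectangle that lies outside a few other rectangles. Two tools are needed.

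\begin{fact}[Coppersmith~\cite{Cop82}; see Williams~{\cite[Lemma~2.3 and Appendix~A]{Wil14}}]\label{fact:cop}
For $B=R^{10}$, the product of a $B\times R$ and an $R\times B$ matrix over $\F_2$ is computed by an arithmetic circuit with $B^2\log^{O(1)}B$ gates, constructible in $B^{O(1)}$ time.\footnote{The cited lemma counts the field operations of a bilinear algorithm, which does not branch on its input. An operation in an extension field with $2^{\log^{O(1)}B}$ elements costs $\log^{O(1)}B$ gates over $\F_2$.}
\end{fact}

The second tool is syndrome decoding of a random linear code. Let $b$ be the power of 2 in $[\sqrt{\log n},2\sqrt{\log n})$. Choose independent random strings $\varphi_i$ of $\lceil5\log n\rceil$ bits, for $1\le i\le 2^{\lambda^{11}}b$. The \emph{syndrome} of a set of indices is the XOR of their strings. There are $n^{o(1)}$ sets of size at most $b$, and we store them in a static dictionary~\cite{FKS84} keyed by syndrome. This is done once for the entire algorithm.

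Given the syndrome of an unknown set, a lookup takes $O(b)$ time. It returns the set if its size is at most $b$, and reports an \emph{overflow} otherwise. The lookup errs only if a different stored set has the same syndrome. For a fixed set, this has probability $n^{-5+o(1)}$. Reusing the strings is harmless. We analyze the execution with a perfect decoder, which is independent of the $\varphi_i$, and the real execution agrees with it until the first error.

\begin{lemma}\label{lem:list}
Suppose that $d\le Z^3$ rectangles $I_i\times U_i$ are stored as pairs of bit vectors, together with an $N\times N$ table that marks the entries they cover. If a query rectangle $I\times U$ has $x$ uncovered entries, then these can be listed in $O(x+|I|N/Z+N^2/Z^3)$ expected time.
\end{lemma}

\begin{proof}
Choose independent uniformly random subsets $T_1,\ldots,T_{\log Z}$ of $\{1,\ldots,d\}$. Following Razborov and Smolensky~\cite{Raz87,Smo87}, define over $\F_2$
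\[ p(u,v)\;=\;[v\in U]\cdot\prod_{j=1}^{\log Z}\Bigl(1+\sum_{i\in T_j}[u\in I_i]\,[v\in U_i]\Bigr). \]
On an uncovered entry of $I\times U$ we have $p=1$. On a covered entry we have $p=1$ with probability $1/Z$. So if $x_u$ is the number of columns $v$ with $p(u,v)=1$, then
\begin{equation}\label{eq:xu}
 \mathbb E\Bigl[\sum_{u\in I}x_u\Bigr]\le x+|I|N/Z.
\end{equation}
Expanding the product gives $p(u,v)=\langle\alpha_u,\beta_v\rangle$ for vectors $\alpha_u,\beta_v\in\F_2^R$, where $R=Z^{4\log Z}\ge(d+1)^{\log Z}$. These vectors, and the circuit of Fact~\ref{fact:cop}, are computed in negligible time.

Permute the $N$ columns at random. We run stages $\sigma=Z,Z/2,\ldots,1$, and at first all rows of $I$ are \emph{active}. Stage $\sigma$ cuts the permuted columns into $N/(\sigma b)$ \emph{segments} of length $\sigma b$, and does the following.
\begin{enumerate}
\item For each active row $u$ and each segment $(v_1,\ldots,v_{\sigma b})$, compute and look up the syndrome of $\{i: p(u,v_i)=1\}$.
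\item If the overflowing segments of row $u$ have total length at most $N/\sigma$, then \emph{finish} the row and make it inactive. To finish it, test every decoded column and every column of an overflowing segment against $U$ and the table, and report the uncovered entries.
\end{enumerate}
Nothing overflows when $\sigma=1$. So every row is finished, and the output is correct.

The syndrome in Step 1 is
\[ \sum_{j=1}^R\alpha_u[j]\cdot\Bigl(\sum_{i=1}^{\sigma b}\beta_{v_i}[j]\,\varphi_i\Bigr).\]
The inner sums do not depend on $u$, and they take negligible time over all segments. If there are $a$ active rows, it remains to multiply an $a\times R$ matrix of bits by an $R\times N/(\sigma b)$ matrix of $O(\log n)$-bit strings. Each bit position of the strings gives one matrix product over $\F_2$. We cut the output into $B\times B$ tiles. On each tile we run the circuit for all bit positions at once, at $O(1)$ word operations per gate. This takes $(a+B)(N/(\sigma b)+B)\log^{O(1)}B$ time. Since $\log B=\lambda^{O(1)}$, the factor $\log^{O(1)}B$ is at most $b$. Including lookups and Step 2, stage $\sigma$ therefore costs $O(N/\sigma)$ per active row, plus a negligible term.

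Now fix $p$ and a row $u$. Let $\sigma_u$ be the largest power of 2 with $\sigma_u\le Z$ and $8\sigma_ux_u\le N$, or 1 if there is none. The stages down to $\sigma_u$ cost $O(N/\sigma_u)=O(N/Z+x_u)$ for this row. If $\sigma_u>1$, then a given segment overflows in stage $\sigma_u$ with probability at most
\[ \binom{\sigma_ub}{b}\Bigl(\frac{x_u}{N}\Bigr)^b\le\Bigl(\frac{e\sigma_ux_u}{N}\Bigr)^b\le2^{-b}. \]
By Markov's inequality, the row is still active after that stage with probability at most $Z2^{-b}\le1/Z$. The later stages cost $O(N)$ for the row. Its expected cost is thus $O(N/Z+x_u)$, and the lemma follows from~\eqref{eq:xu}.
\end{proof}

\subsection{Reporting the Ones in a Sparse Rectangle}

\begin{operation}\label{op:report}\rm (Reporting ones)
\io{a rectangle $I\times U$ with at most $4N/Z^2$ ones in each row.}{all ones of $A$ in $I\times U$.}
\end{operation}

We keep a collection of stored rectangles, initially empty, and the table of covered entries. For each row $u$, we also keep a list $\mathcal L_u$ of covered entries, which includes every covered one of that row. This property is preserved when ones become zeros.

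To perform Operation~\ref{op:report}, we scan $\mathcal L_u$ for each $u\in I$, and report the entries that lie in $U$ and are still ones. Then we list the $x$ uncovered entries of $I\times U$ by Lemma~\ref{lem:list}, and read them. If
\begin{equation}\label{eq:store}
 x\;\ge\;|I|N/Z+N^2/Z^3,
\end{equation}
we store $I\times U$, mark these $x$ entries as covered, and append the ones among them to the lists.

The values of $x$ sum to at most $N^2$ over the stored rectangles. By~\eqref{eq:store}, at most $Z^3$ rectangles are ever stored, as Lemma~\ref{lem:list} requires. Also by~\eqref{eq:store}, their row sets have total size at most $ZN$. Each of these rows contributes at most $4N/Z^2$ list entries. Finally, a call that stores nothing has $x<|I|N/Z+N^2/Z^3$. We have shown:

\begin{lemma}\label{lem:report}
The lists $\mathcal L_u$ only grow, and their total length never exceeds $4N^2/Z$. Apart from $O(N^2)$ expected time in total, a call to Operation~\ref{op:report} takes $O(\sum_{u\in I}|\mathcal L_u|+|I|N/Z+N^2/Z^3)$ expected time.
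\end{lemma}

\subsection{Implementing Operations~\ref{op:delete} and~\ref{op:find}}

We divide a session into at most $Z^2+1$ \emph{epochs}, starting a new one after every $N/Z^2$ deletions. At the start of an epoch, we classify each row that has not yet been declared light in this session. We do so by sampling $O(Z^2\log n)$ random columns and counting those that lie in $U$ and hold a one. By a Chernoff bound, we can declare the row \emph{light} or \emph{heavy} so that, unless this step errs,
\begin{itemize}
\item a light row has at most $4N/Z^2$ ones in $U$, and
\item a heavy row has at least $2N/Z^2$ ones in $U$.
\end{itemize}
The sampling takes negligible time over the whole session. We then apply Operation~\ref{op:report} to the newly light rows and the current set $U$. Each of these rows keeps its output for the rest of the session.

A find in a light row moves a pointer along the output for that row, skipping deleted columns. All skips in a session cost $O(N^2/Z^2)$. A find in a heavy row tries random columns until it hits a one in $U$. Such a row retains at least $N/Z^2$ ones in $U$ throughout the epoch, so the find is successful and takes $O(Z^2)$ expected time.

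A session makes $O(Z^2)$ calls to Operation~\ref{op:report}, and their row sets are disjoint. By Lemma~\ref{lem:report}, they take $O(N^2/Z)$ expected time together, apart from the shared cost. This completes the data structure.

\begin{lemma}\label{lem:sessions}
Let $Z$ be modest, and let $N$ be a power of 2 with $K(Z)\le N\le2n$. Any $q$ sessions on an $N\times N$ Boolean matrix can be served in $O(N^2+qN^2/Z)$ expected time, plus $O(Z^2)$ expected time per successful find and $O(1)$ time per unsuccessful find. Ones may be changed to zeros whenever no session is open.
\end{lemma}

\section{Bottleneck Assignment Decision Algorithm}\label{sec:decision}

Let $G$ be a bipartite graph with $n$ rows and $n$ columns, whose adjacency matrix $A$ can be read in constant time per entry. Fix a modest number $Y$, and put $K=K(Y)$. We will compute a maximum matching of $G$ in $\OO(n^2/Y)$ time, with the help of $\OO(K^3)$ \emph{full sessions}, meaning sessions on the entire matrix $A$. The cost of serving full sessions is counted separately, because one data structure will serve them for many graphs. Unsuccessful finds are always counted in the running time.

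Here is an outline. We repeatedly extract from the residual graph a subgraph with $\OO(n)$ arcs that supports a $1/\log^{O(1)}n$ fraction of the remaining augmentation. Suppose first that the residual graph is acyclic. Along any path, the distances between consecutive vertices in a topological order sum to $O(n)$. As observed in~\cite{BGW20,BBST24}, an arc that spans distance $g$ then needs to be examined only $\OO(n/g)$ times. These arcs lie in $O(n/g)$ submatrices of size $g\times g$, and Lemma~\ref{lem:sessions} speeds up the work on each submatrix by a factor of $Y$. For a graph with cycles, a hierarchy of well-connected vertex sets supplies the order, and shortcuts within these sets keep a path from moving backward too much~\cite{BBLST25}. Each level of the hierarchy is built by routing flow with the help of the levels below.

\subsection{Preliminaries}

Let $M$ be the current matching. The \emph{residual graph} $D$ has a vertex set $V$ with $|V|\le2n$. Its vertices are the edges of $M$, the unmatched rows (\emph{sources}), and the unmatched columns (\emph{sinks}). A vertex $x$ has a row $\row(x)$ unless it is a sink, and a column $\col(x)$ unless it is a source. There is an arc $(x,y)$ when $A[\row(x),\col(y)]=1$; loops do no harm. Vertex-disjoint source--sink paths in $D$ correspond to vertex-disjoint augmenting paths. Their maximum number is the amount by which $M$ falls short of a maximum matching.

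We use the following parameters, where $J=\Theta(\log^2n)$ is an integer fixed in Lemma~\ref{lem:mix}:
\[ \Lambda=\lceil3\log n\rceil,\quad \eps=\frac1{64J},\quad \kappa=\frac{44\Lambda}{\eps},\quad z=16J\Lambda^2,\quad r=\kappa z,\quad \rho=16J\kappa\Lambda. \]
All of $\Lambda,1/\eps,\kappa,z,r,\rho$ are integers bounded by $\log^{O(1)}n$.

\paragraph{The Hierarchy.}
We maintain a growing subgraph $H$ of $D$, which starts with no arcs. The \emph{congestion} of a flow is the largest total amount passing through a vertex, endpoints included. A \emph{hierarchy with $L$ levels} consists of sets $F_0=V$ and $F_1,\ldots,F_L\subseteq V$, not necessarily nested, and integer-valued functions $\pi_0,\ldots,\pi_{L-1}$ on $V$. For each $j<L$ we require:
\begin{description}
\item[(H1)] Every arc $(x,y)$ of $D$ with $x,y\notin F_{j+1}$ has $\pi_j(x)\le\pi_j(y)$.
\item[(H2)] $|F_{j+1}|\le|F_j|/2$.
\item[(H3)] Consider any nonnegative demands between ordered pairs of distinct vertices $x,y\in F_j\setminus F_{j+1}$ with $\pi_j(x)=\pi_j(y)$, such that each vertex sends at most 1 and receives at most 1. These demands can be routed simultaneously in $H$ with congestion at most $\rho$.
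\end{description}
We start with $L=0$, and add levels until $F_L=\emptyset$. By (H2), we always have $L\le\Lambda$. The \emph{level} of a vertex is $\lev(x)=\max\{j\le L:x\in F_j\}$.

\paragraph{Classes, Groups, and Routes.}
Let $C\subseteq V$ and $s=|C|$. Sort $C$ lexicographically by the tuple $(\pi_{L-1},\ldots,\pi_0)$, and let $\tau(x)\in\{1,\ldots,s\}$ be the position of $x$. For $j\le L$, a \emph{level-$j$ class} is a maximal subset of $C$ on which $\pi_{L-1},\ldots,\pi_j$ are all constant. In particular, the only level-$L$ class is $C$. For each $j$, the level-$j$ classes partition $C$ into intervals of the order. For $j<L$, the vertices of level exactly $j$ in one level-$j$ class form a \emph{group}.

A \emph{route} in $C$ is a sequence of distinct vertices of $C$ in which each step is either an arc of $D$ or a \emph{jump} between two vertices of the same group. Whenever the algorithm produces a route, we add its arcs to $H$. Jumps can be eliminated as follows.

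\begin{lemma}\label{lem:unfold}
Give nonnegative weights to some routes whose arcs belong to $H$. Suppose that at each vertex, the routes through it have total weight at most $\rho/2$, the jumps leaving it have total weight at most $1/(2\Lambda)$, and so do the jumps entering it. Then $H$ has a flow of congestion at most $\rho$ that sends the weight of each route between its endpoints.
\end{lemma}

\begin{proof}
For each $j<L$, the jumps between vertices of level $j$ form demands as in (H3), scaled by $1/(2\Lambda)$. Routing them in $H$ adds at most $L\rho/(2\Lambda)\le\rho/2$ to the congestion.
\end{proof}

Our main subroutine finds either many routes or a small vertex cut.

\begin{operation}\label{op:route}\rm (Routing within $C$)
\io{a set $C\subseteq V$, disjoint sets $S,T\subseteq C$, and an integer $t\ge1$ with $|F_L\cap C|\le t\le|C|$.}{at most $tz$ routes in $C$ from $S$ to $T$ that satisfy (R1) and (R2); and, if there are fewer than $tz$ routes, a partition $C=C_S\cup\Gamma\cup C_T$ that satisfies (R3).}
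\end{operation}
\begin{description}
\item[(R1)] Each vertex of $S\cup T$ is an endpoint of at most $z$ routes. We call it \emph{open} if it is an endpoint of fewer than $z$ routes.
\item[(R2)] Each vertex lies on at most $r\Lambda$ routes. At most $\Lambda$ jumps leave it, and at most $\Lambda$ jumps enter it.
\item[(R3)] $|\Gamma|\le11t/\kappa$, and no arc goes from $C_S$ to $C_T$. No open vertex of $S$ is in $C_T$, and no open vertex of $T$ is in $C_S$.
\end{description}

\subsection{Implementing Operation~\ref{op:route}}

We use the standard method of routing along short paths and increasing their lengths (see, e.g., \cite{GK07,CK24}). Each $x\in C$ has a length $\ell(x)$, a departure length $\ell^+(x)$, and an arrival length $\ell^-(x)$. Initially
\[ \ell(x)=\frac{t}{\kappa s}+\frac{[x\in F_L]}{\kappa},\qquad \ell^+(x)=\ell^-(x)=\frac1{2s}. \]
The \emph{length of a route} is the sum of $\ell$ over its vertices, plus $\ell^+(x)+\ell^-(y)$ for each jump $(x,y)$. We produce routes one at a time, each of length at most 8 and each between open vertices of $S$ and $T$. We double $\ell(x)$ after every $r$ routes through $x$. We double $\ell^+(x)$ and $\ell^-(y)$ after every jump $(x,y)$. Define
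\[ \lbar(x)=\ell(x)+\bigl(\ell^+(x)+\ell^-(x)\bigr)/r. \]
We stop when we have $tz$ routes, or when we have established the following condition:
\begin{quote}
$(*)$\quad Every path $P$ in $D[C]$ from an open vertex of $S$ to an open vertex of $T$ has $\sum_{x\in P}\lbar(x)\ge1$.
\end{quote}
We first check that any such process implements the operation.

Property (R1) is clear. Every length starts at $n^{-2}$ or more, and it is used only while it is at most 8. So it is used at no more than $\log(8n^2)+1\le\Lambda$ different values, which gives (R2). All lengths are rational numbers with $O(\log n)$ bits and a common denominator.

For (R3), consider the quantity $r\sum_x\lbar(x)=r\sum_x\ell(x)+\sum_x(\ell^+(x)+\ell^-(x))$. It starts at no more than $2tz+1$. A doubling of $\ell(x)$ raises it by $r\ell(x)$, which is what $x$ contributed to the lengths of the last $r$ routes through it. Similarly, a doubling of $\ell^+(x)$ or $\ell^-(x)$ raises it by what the last jump there contributed. So the total increase is at most the total length of the routes, which is at most $8tz$. Hence
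\begin{equation}\label{eq:volume}
 \sum_{x\in C}\lbar(x)\le11tz/r=11t/\kappa.
\end{equation}
Suppose that $(*)$ holds. Let $d(x)$ be the least total $\lbar$-length of a path in $D[C]$ from an open vertex of $S$ to $x$, counting both ends, or $\infty$ if there is no such path. For $\eta\in(0,1]$, put
\[ C_S=\{x:d(x)<\eta\},\qquad \Gamma=\{x:d(x)-\lbar(x)<\eta\le d(x)\}, \]
and let $C_T$ be the rest of $C$. An arc $(x,y)$ with $x\in C_S$ has $d(y)-\lbar(y)\le d(x)<\eta$, so $y\notin C_T$. An open vertex of $S$ has $d=\lbar$, so it is not in $C_T$. An open vertex of $T$ has $d\ge1$, so it is not in $C_S$. For a uniformly random $\eta$, the expected size of $\Gamma$ is at most $11t/\kappa$ by~\eqref{eq:volume}. We find the best $\eta$ by sorting, and obtain (R3).

\paragraph{Shortest Paths.}
The values $d(x)$ are computed by Dijkstra's algorithm. Because the lengths are on the vertices, the distance of a vertex is final as soon as it is discovered. If $s\le n/(KY)$, we run the algorithm naively in $O(s^2)=O(sn/(KY))$ time. Otherwise, we open a full session on the columns of the undiscovered vertices of $C$. When $x$ is extracted from the heap, we repeatedly find a neighbor of $\row(x)$ and delete it. This takes $\OO(s)$ time and one full session with at most $s$ successful finds.

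It remains to produce the routes. There are two cases.

\paragraph{Case 1: $t\le K$.}
We use no jumps. We compute an $\ell$-shortest path from the open vertices of $S$ to the open vertices of $T$, in the way just described. If its length is less than 1, we take it as the next route. Otherwise $(*)$ holds, since $\lbar\ge\ell$. There are $\OO(K)$ iterations. They take $\OO(sn/Y)$ time, and they use $\OO(K)$ full sessions if $s>n/(KY)$.

\paragraph{Case 2: $t>K$.}
Now we cannot afford a fresh search for each route. We will instead maintain distance labels in an auxiliary graph that charges for movement in the order $\tau$. The next lemma shows that jumps keep this movement small. It is a form of the flow-leaking argument of~\cite{BBLST25}. Put $\omega=1+12(\kappa+2\Lambda r)$.

\begin{lemma}\label{lem:leak}
Let $P$ be a simple path in $D[C]$ with $\sum_{x\in P}\lbar(x)<1$. Then there is a route $P'$ with the same endpoints that has fewer than $\kappa s/t$ vertices, has length at most $3$, and satisfies $\sum_{(x,y)}|\tau(x)-\tau(y)|\le\omega s$, where the sum is over the steps of $P'$.
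\end{lemma}

\begin{proof}
Lengths never decrease, so $P$ has fewer than $\kappa s/t$ vertices, and fewer than $\kappa$ of them have level $L$.

We form $P'$ by a random walk along $P$. Suppose that we are at a vertex $x$ of a group $W$, and at least $r$ later vertices of $P$ are in $W$. Then, with probability $1/r$, we jump to a uniformly random one of the last $r$ vertices of $P$ in $W$. In all other cases we follow the next arc of $P$.

The walk makes at most one jump in each group. Each vertex is the start of a jump with probability at most $1/r$, and the end of a jump with probability at most $1/r$. So the expected length of $P'$ is at most $\sum_{x\in P}\lbar(x)<1$. Moreover, the walk visits at most $2r$ vertices of each group in expectation. It visits at most $r$ in expectation at which it tosses a coin, and at most $r$ others.

Consider a step $(x,y)$ with $\tau(y)<\tau(x)$, and let $j=\max\{\lev(x),\lev(y)\}$. We claim that $x$ and $y$ are in the same level-$j$ class. This is immediate for a jump, and also when $j=L$. Otherwise the step is an arc, and (H1) gives $\pi_i(x)\le\pi_i(y)$ for $j\le i<L$. If one of these inequalities were strict, we would have $\tau(x)<\tau(y)$. This proves the claim.

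We charge $\tau(x)-\tau(y)$ to an endpoint of level $j$. By the claim, the charge is at most the size of its level-$j$ class. Each vertex is charged at most twice. Since the classes of each level partition $C$, the expected total backward movement is at most $2(\kappa+2r\Lambda)s$.

By Markov's inequality, some outcome has length at most 3 and backward movement at most $6(\kappa+2r\Lambda)s$. The forward movement exceeds the backward movement by less than $s$, so the total movement is at most $\omega s$.
\end{proof}

\paragraph{The Auxiliary Graph.}
Let $\beta=\lceil(3\kappa+2\omega)s/K\rceil$. Since $s\ge t>K$, we have $\beta=\OO(s/K)$. The \emph{scales} are the numbers $g=K,2K,4K,\ldots$, up to the first one that is at least $s$. For each scale $g$, cut the order $\tau$ into consecutive \emph{$g$-blocks} of $g$ vertices; the last block may be shorter.

The auxiliary graph has nodes $x^\IN$ and $x^\OUT$ for each $x\in C$, and one node for each group. Its arcs have positive integer \emph{delays}:
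\begin{enumerate}
\item[(a)] For $x\in C$, there is an arc $x^\IN\to x^\OUT$ of delay $\lceil\beta\ell(x)\rceil$.
\item[(b)] For $x$ in a group $W$, there are arcs $x^\OUT\to W$ and $W\to x^\IN$, of delays $\lceil\beta\ell^+(x)\rceil$ and $\lceil\beta\ell^-(x)\rceil$.
\item[(c)] For each scale $g$, and each arc $(x,y)$ of $D[C]$ whose ends lie in the same or adjacent $g$-blocks, there is an arc $x^\OUT\to y^\IN$ of delay $g/K$.
\end{enumerate}
The arcs of type (c) are never listed.

Each node $a$ has an integer label $h(a)$, initially 0. An arc $a\to a'$ of delay $\delta$ is \emph{admissible} if
\[ h(a')\le h(a)-\delta\quad\text{for types (a) and (b)},\qquad h(a')\le\delta\lfloor h(a)/\delta\rfloor-\delta\quad\text{for type (c)}. \]
For every type, an admissible arc has $h(a')\le h(a)-\delta$, and an inadmissible arc has $h(a)<h(a')+2\delta$.

We keep a stack of nodes that forms a path of admissible arcs. When the stack is empty, we push a node $x^\IN$ such that $x\in S$ is open and $h(x^\IN)\le8\beta$. If there is no such node, we stop. When the stack is nonempty with top node $a$, we apply the first rule that fits:
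\begin{enumerate}
\item If $a=y^\OUT$ for an open $y\in T$, output the route that the stack describes, update the lengths, and empty the stack. Passing through a group node corresponds to a jump.
\item If there is an admissible arc $a\to a'$, push $a'$.
\item Increase $h(a)$ by 1. Pop $a$ if the arc by which it was pushed is no longer admissible, or if it is the only node on the stack and $h(a)>8\beta$.
\end{enumerate}

\paragraph{Correctness.}
Labels strictly decrease along the stack, so no node appears on it twice. The total delay of the stack is at most $8\beta$. Hence each output is a route of length at most 8.

Every arc $a\to a'$ of delay $\delta$ satisfies $h(a)\le h(a')+2\delta$ at all times. Indeed, $h(a)$ rises only when no arc out of $a$ is admissible, and labels and delays never fall. In addition, $h(y^\OUT)=0$ as long as $y\in T$ is open.

Suppose that we stop for lack of a starting node, and that some path from $x$ to $y$ violates $(*)$. We may assume that it is simple. Take the route $P'$ of Lemma~\ref{lem:leak}. Represent each of its arcs at the smallest scale $g$ that is at least the distance $\gamma$ that the arc spans in $\tau$. Its delay is then at most $1+2\gamma/K$. Rounding adds at most 1 per vertex and at most 2 per jump. So we obtain a path from $x^\IN$ to $y^\OUT$ of total delay at most
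\[ 3\beta+3\kappa s/t+2\omega s/K\le4\beta. \]
It follows that $h(x^\IN)\le8\beta$, and we would not have stopped. This proves $(*)$.

\paragraph{Running Time.}
No label exceeds $8\beta+1$, so Rule 3 is applied $O(s\beta)$ times. Each pushed node is later popped or becomes part of a route. By (R2), the routes have total size $\OO(s)$. The number of rule applications is therefore $\OO(s^2/K)$.

We still have to find admissible arcs. A node $x^\IN$ or $x^\OUT$ has at most one outgoing arc of type (a) or (b). A group node $W$ scans its outgoing arcs with a pointer, which is reset when $h(W)$ rises. This is valid because an inadmissible arc stays inadmissible until then. These scans cost $O(s\beta)$ in total.

For type (c), we open at the outset one session for each scale $g$, each $g$-block $I$, and each integer $i$ with $1\le i\le8\beta K/g$. Its column set is
\[ U_{g,I,i}=\{\col(y):\ y\text{ lies in }I\text{ or an adjacent $g$-block, and }h(y^\IN)\le(i-1)g/K\}. \]
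These sets only shrink, and one label increase causes $O(\log n)$ deletions. For $x\in I$, the admissible arcs of scale $g$ out of $x^\OUT$ correspond to the neighbors of $\row(x)$ in $U_{g,I,i}$, where $i=\lfloor h(x^\OUT)K/g\rfloor$. There are none if $i=0$. We try the scales in turn, and push at the first successful find.

Each scale has $O(s/g)$ blocks, and each block has $\OO(s/g)$ sessions. How they are served depends on $g$.
\begin{itemize}
\item If $g\le n/Y$, each $g$-block gets its own structure from Lemma~\ref{lem:sessions}, with $Z=Y$. Its submatrix is padded with zeros to size $N=4g\ge K$. Over all blocks of the scale, the shared costs sum to $O(sg)=O(sn/Y)$, and the sessions cost $\OO((s/g)^2\cdot g^2/Y)=\OO(s^2/Y)$. Each successful find leads to a push, so these finds cost $\OO(Y^2s^2/K)=\OO(s^2/Y)$.
\item If $g>n/Y$, we use full sessions. There are $\OO(Y^2)\le\OO(K)$ of them. Since $g<2s$, this happens only if $s>n/(KY)$. After a successful find pushes $y^\IN$, that node stays on the stack until $\col(y)$ is deleted from the same session or a route through $y$ is output. So each of these sessions has $\OO(s)$ successful finds.
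\end{itemize}
The two cases together give:

\begin{lemma}\label{lem:route}
Operation~\ref{op:route} can be performed in $\OO(sn/Y)$ expected time, where $s=|C|$, and it adds $\OO(s)$ arcs to $H$. If $s>n/(KY)$, it uses $\OO(K)$ full sessions, each with $\OO(n)$ successful finds. Otherwise it uses none.
\end{lemma}

\subsection{Adding a Level to the Hierarchy}

Suppose that $F_L\ne\emptyset$. We construct $F_{L+1}$ and $\pi_L$ by a recursive procedure, which is first called with $C=V$ and returns an ordered partition of $C$. Let $X=F_L\cap C$ and $t=|X|$. If $t\le1$, the procedure returns $C$ as a single part. Otherwise it plays the cut-matching game of Khandekar, Rao, and Vazirani~\cite{KRV09}, in the directed form due to Louis~\cite{Lou10}.

\paragraph{The Game.}
There are $J$ rounds, and round $i$ produces a doubly stochastic matrix $Q_i$ indexed by $X$. At the start of round $i$, choose a random $\xi\in\{\pm1\}^X$, and compute $\xi^{\top}Q_1\cdots Q_{i-1}$. Let $S$ and $T$ be disjoint sets of $\lfloor t/2\rfloor$ vertices of $X$ that have the smallest and the largest coordinates, respectively. Apply Operation~\ref{op:route} to $(C,S,T,t)$ and to $(C,T,S,t)$.
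\begin{itemize}
\item Suppose that one of the calls returns fewer than $(\lfloor t/2\rfloor-\eps t)z$ routes. Then we abandon the game, and take the partition $C_S\cup\Gamma\cup C_T$ from that call. We put $\Gamma$ into $F_{L+1}$, and recurse on $C_S$ and on $C_T$. We return the parts of $C_T$, then the part $\Gamma$, then the parts of $C_S$.
\item Otherwise, we add at most $\eps tz$ \emph{dummy} pairs from $S$ to $T$, and at most as many from $T$ to $S$, so that each vertex of $S\cup T$ starts exactly $z$ routes or pairs and ends exactly $z$. Let $\Pi(x,y)$ be the number of routes and pairs from $x$ to $y$, divided by $z$. If $t$ is odd, set $\Pi(x,x)=1$ for the vertex left over. Let $Q_i$ be the average of $\Pi$ and the identity matrix. Define $\widehat Q_i$ in the same way, but without the dummy pairs.
\end{itemize}
If all $J$ rounds are completed, we return $C$ as a single part. In that case, let $Q=Q_1\cdots Q_J$ and $\widehat Q=\widehat Q_1\cdots\widehat Q_J$. Call $x\in X$ \emph{reliable} if its row sum and its column sum in the nonnegative matrix $Q-\widehat Q$ are both at most $1/8$. We put the other vertices of $X$ into $F_{L+1}$.

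Finally, $\pi_L(x)$ is the index of the part that contains $x$ in the resulting partition of $V$.

The matrix products are never formed. We only multiply vectors by the factors, which have $\OO(t)$ nonzero entries, and the numbers involved have $\log^{O(1)}n$ bits. So a game takes $\OO(|C|)$ time outside Operation~\ref{op:route}.

\begin{lemma}\label{lem:mix}
For a suitable $J=\Theta(\log^2n)$, the probability that a game completes all $J$ rounds and $Q$ has an entry below $1/(2t)$ is $O(n^{-4})$.
\end{lemma}

\begin{proof}
We give the usual potential argument. At the start of round $i$, let $q_y$ be column $y$ of $Q_1\cdots Q_{i-1}$, with $1/t$ subtracted from each entry. Then $\sum_yq_y=0$. Let $\Phi=\sum_y\|q_y\|^2$, and set $\Phi=0$ once the game is abandoned. Initially $\Phi<t\le2n$.

A completed round replaces $q_y$ by $\sum_x\Pi(x,y)(q_x+q_y)/2$. By convexity and the parallelogram law, $\Phi$ falls by at least $\frac14\sum_{x,y}\Pi(x,y)\|q_x-q_y\|^2$.

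Let $a_y=\langle\xi,q_y\rangle$. These numbers sum to zero, and up to a common shift they are the coordinates that define $S$ and $T$. Let $\mu$ be their median. If $\Pi(x,y)>0$, then $\mu$ lies between $a_x$ and $a_y$. Therefore, whatever routes are found,
\[ \sum_{x,y}\Pi(x,y)(a_x-a_y)^2\;\ge\;2\sum_y(a_y-\mu)^2\;\ge\;2\sum_ya_y^2. \]
By Hoeffding's inequality, there is a constant $c$ such that, with probability at least $1-n^{-3}$, all pairs satisfy $(a_x-a_y)^2\le c\log n\cdot\|q_x-q_y\|^2$. The sum $\sum_ya_y^2$ has expectation $\Phi$ and never exceeds $t\Phi$. So this event accounts for at least $\Phi/2$ of the expectation.

It follows that $\Phi$ falls by at least $\Phi/(4c\log n)$ in expectation in each round. After $J=\Theta(\log^2n)$ rounds, $\mathbb E[\Phi]\le n^{-6}$. An entry below $1/(2t)$ forces $\Phi>1/(4t^2)$, and Markov's inequality finishes the proof.
\end{proof}

We regard the event in Lemma~\ref{lem:mix} as an error.

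\begin{lemma}\label{lem:level}
The set $F_{L+1}$ and the function $\pi_L$ satisfy (H1)--(H3). Their construction takes $\OO(n^2/Y)$ expected time, uses $\OO(K^3)$ full sessions, and adds $\OO(n)$ arcs to $H$.
\end{lemma}

\begin{proof}
When a game is abandoned, more than $\eps t$ vertices of $S$ and more than $\eps t$ vertices of $T$ are open. By (R3), each of $C_S$ and $C_T$ then has fewer than $(1-\eps)t$ vertices of $X$. So games are played at no more than $\Lambda/\eps$ depths of the recursion. The sets $C$ at one depth are disjoint, and at most $2KY$ of them have more than $n/(KY)$ vertices. The bounds on time, sessions, and arcs now follow from Lemma~\ref{lem:route}.

\emph{Property (H1).} Two vertices outside $F_{L+1}$ that lie in different parts were separated by some partition, with one in $C_S$ and one in $C_T$. An arc between them can only go from $C_T$ to $C_S$, and the parts of $C_T$ come first.

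\emph{Property (H2).} The sets $\Gamma$ have total size at most $(\Lambda/\eps)\cdot11|F_L|/\kappa=|F_L|/4$. In a completed game, the entries of $Q_i-\widehat Q_i$ sum to at most $\eps t$. We have
\[ Q-\widehat Q=\sum_{i=1}^J\widehat Q_1\cdots\widehat Q_{i-1}(Q_i-\widehat Q_i)Q_{i+1}\cdots Q_J, \]
and every factor has row and column sums at most 1. So the entries of $Q-\widehat Q$ sum to at most $J\eps t=t/64$. At most $t/8$ rows and $t/8$ columns have a sum above $1/8$, so at most $t/4$ vertices of $X$ are unreliable. Over all completed games, this adds at most $|F_L|/4$ vertices to $F_{L+1}$.

\emph{Property (H3).} Any two distinct vertices $x,y\in F_L\setminus F_{L+1}$ in the same part are reliable vertices of one completed game. Put $m_w=\min\{\widehat Q(x,w),\widehat Q(w,y)\}$. By Lemma~\ref{lem:mix},
\[ \sum_{w\in X}m_w\;\ge\;\sum_{w\in X}\Bigl(\frac1{2t}-(Q-\widehat Q)(x,w)-(Q-\widehat Q)(w,y)\Bigr)\;\ge\;\frac14. \]
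We split the demand from $x$ to $y$ among the intermediate vertices $w$, in proportion to $m_w$. Each vertex sends at most 1 and receives at most 1. So the first legs need at most $4\widehat Q(x,w)$ from $x$ to $w$ in total, and the second legs need at most $4\widehat Q(w,y)$ from $w$ to $y$. It thus suffices to route the demand matrix $8\widehat Q$.

To route $\widehat Q$, place a unit of mass on each vertex of $X$, and move the mass according to $\widehat Q_1,\ldots,\widehat Q_J$. No vertex ever holds more than one unit, so each route carries at most $1/(2z)$. For $8\widehat Q$, each route carries at most $4/z$. The game made $2J$ calls to Operation~\ref{op:route}. By (R2), the weight through a vertex is at most $2J\cdot r\Lambda\cdot4/z=\rho/2$. The jumps that leave it have weight at most $2J\cdot\Lambda\cdot4/z=1/(2\Lambda)$, and so do the jumps that enter it. Different completed games use disjoint sets $C$, so these bounds hold for all of them together. Lemma~\ref{lem:unfold}, applied to the old hierarchy, gives congestion at most $\rho$ in $H$.
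\end{proof}

\subsection{Putting Everything Together}

A \emph{phase} starts from the current matching $M$ and adds levels until $F_L=\emptyset$. It then applies Operation~\ref{op:route} with $C=V$, with $S$ the sources, and with $T$ the sinks, once for each power of two $t\le|V|$. Finally, it replaces $M$ by a maximum matching among the edges of $M$ and the edges that correspond to arcs of $H$. There are $\OO(n)$ such edges, so the last step takes $\OO(n^{1.5})$ time~\cite{HK73}.

Suppose that $D$ has $m\ge1$ vertex-disjoint source--sink paths, and no more. Consider the call with $m/2<t\le m$, and let $p$ be the number of routes that it returns. If $p=tz$, then $p/z>m/2$. Otherwise, by (R3), each of the $m$ paths meets $\Gamma$ or has an endpoint that is not open. Then
\[ m\;\le\;11t/\kappa+2p/z\;\le\;m/4+2p/z. \]
In both cases, $p/z\ge3m/8$.

Give each route weight $1/z$. By (R2), the weight through a vertex is at most $\kappa\Lambda\le\rho/2$, and the jump weights are at most $\Lambda/z\le1/(2\Lambda)$. By Lemma~\ref{lem:unfold}, $H$ carries a source--sink flow of value at least $3m/8$ with congestion at most $\rho$. By Menger's theorem, $H$ has at least $3m/(8\rho)$ vertex-disjoint source--sink paths. So a phase multiplies $m$ by at most $1-3/(8\rho)$, and $O(\rho\log n)$ phases produce a maximum matching.

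\begin{lemma}\label{lem:matching}
For modest $Y$, a maximum matching of $G$ can be computed in $\OO(n^2/Y)$ expected time, with the help of $\OO(K(Y)^3)$ full sessions that have $\OO(n)$ successful finds each.
\end{lemma}

Now suppose that we receive graphs $G_1\supseteq G_2\supseteq\cdots\supseteq G_q$ one at a time, where $q\le2^{\lambda^5}$. We apply Lemma~\ref{lem:matching} to each of them with $Y=2^{2\lambda^5}$. This takes $\OO(qn^2/Y)=o(n^2)$ expected time, and it asks for $2^{O(\lambda^{10})}$ full sessions in total. We serve all of them by one structure from Lemma~\ref{lem:sessions}, with $Z=2^{\lambda^{11}}$ and with $n$ rounded up to a power of 2. This is allowed because the adjacency matrix only loses ones, and only between two matching computations. The sessions take $O(n^2)+2^{O(\lambda^{10})}\cdot\OO(n^2/Z+nZ^2)=O(n^2)$ expected time.

If we cut the algorithm off after a large constant times $n^2$ steps, then the probability that any step errs is $O(n^{-2})$. Markov's inequality gives the following.

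\begin{theorem}\label{thm:decision}
Let $G_1\supseteq\cdots\supseteq G_q$ be bipartite graphs with $n$ rows and $n$ columns, where $q\le2^{\lceil\log\log n\rceil^5}$. Suppose that they are given online, each by a constant-time adjacency test. There is a Monte Carlo algorithm that runs in $O(n^2)$ total time and, with probability at least $0.9$, computes a maximum matching of every $G_i$.
\end{theorem}

\section{Bottleneck Assignment Algorithm}\label{sec:opt}

We return to the cost matrix $(c_{uv})$ and the cardinality $k$, where $1\le k\le n$. Ties between entries are broken by position, so that all costs are distinct. A threshold $\theta$ is \emph{feasible} if $G_\theta$ has a matching of size $k$. We want the smallest feasible entry $\theta^*$. Let $q=2^{\lambda^5}$.

\paragraph{A Linear Search from the Top.}
Sample $q$ entries independently and uniformly, and sort them. Test them for feasibility in \emph{decreasing} order by Theorem~\ref{thm:decision}, and stop at the first infeasible one. Call it $\theta^-$, or let $\theta^-=-\infty$ if there is none. Let $\theta^+$ be the last feasible sample tested, or $+\infty$ if there is none. This takes $O(n^2)$ time, and $\theta^-<\theta^*\le\theta^+$.

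Call an entry \emph{bad} if its cost lies in $(\theta^-,\theta^+]$, and \emph{good} otherwise. A given run of $\lceil6n^2\ln n/q\rceil$ consecutive entries in sorted order avoids the sample with probability at most $n^{-6}$. We regard the existence of such a run as an error. So there are $\OO(n^2/q)$ bad entries. We collect them in one pass over the matrix, sort them, and distribute them into one list per row. This also takes $O(n^2)$ time.

\paragraph{A Binary Search over the Bad Entries.}
The optimum $\theta^*$ is a bad entry. We find it with $O(\log n)$ further tests, each by Lemma~\ref{lem:matching} with the smaller parameter $Y=2^{\lambda^2}$. These tests take $\OO(n^2/Y)=o(n^2)$ expected time. They ask for only $2^{O(\lambda^4)}$ full sessions.

The threshold now moves in both directions, so one structure cannot follow the graphs $G_\theta$. However, the good edges of $G_\theta$ are the same for all $\theta\in[\theta^-,\theta^+]$: they are the edges of $G_{\theta^-}$. We build one new structure from Lemma~\ref{lem:sessions} for the fixed graph $G_{\theta^-}$, with $Z=q$.

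A full session on $G_\theta$ is simulated by a session on $G_{\theta^-}$ and a pointer into each row's list of bad entries. A find in row $u$ first advances the pointer of $u$, skipping entries whose cost exceeds $\theta$ or whose column is not in $U$. If the pointer stops at an entry, we return its column. Otherwise we pass the find to the structure. The skips cost $\OO(n^2/q)$ per session. All sessions together therefore take
\[ O(n^2)+2^{O(\lambda^4)}\cdot\OO(n^2/q+nq^2)\;=\;O(n^2) \]
expected time.

\paragraph{Certifying the Answer.}
Let $\theta$ be the entry that the search returns. Let $\theta'$ be the bad entry just before it, or $\theta^-$ if there is none. Then $G_{\theta'}$ consists of exactly the entries that are cheaper than $\theta$. With two more tests, we compute matchings $M$ in $G_\theta$ and $M'$ in $G_{\theta'}$.

We check directly that $M$ and $M'$ are matchings in these graphs, that $|M|\ge k>|M'|$, and that $G_{\theta'}$ has no augmenting path for $M'$. The last check is one ordinary graph search, in $O(n^2)$ time. If all checks pass, then $\theta=\theta^*$, and any $k$ edges of $M$ are optimal, whether or not an error has occurred.

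We cut off an attempt after a sufficiently large constant times $n^2$ steps. By Theorem~\ref{thm:decision}, Markov's inequality, and a union bound over errors, an attempt ends with a certified answer with probability at least $1/2$. We repeat independent attempts until one does.

\begin{theorem}\label{thm:main}
Given an $n\times n$ matrix of real costs and an integer $1\le k\le n$, a Las Vegas algorithm finds a matching of size $k$ that minimizes the largest cost in $O(n^2)$ expected time. In particular, the bottleneck assignment problem can be solved in optimal $O(n^2)$ expected time.
\end{theorem}

\paragraph{Supplies and Demands.}
In the \emph{bottleneck transportation problem}, each row has a positive integer supply, each column has a positive integer demand, and both have the same total $n'$. We want to meet all demands while minimizing the largest cost of an entry that carries flow. By integrality of flows, this is bottleneck assignment on the $n'\times n'$ matrix in which each row and column is repeated according to its supply or demand.

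Suppose that $n'\le n\log^{O(1)}n$. We run the algorithm on the large matrix without writing it down, and define all parameters in terms of $n'$. The time spent in Lemma~\ref{lem:matching} grows by a polylogarithmic factor, so it is still $o(n^2)$. The steps that take $\Theta(n^2)$ time are all performed on the original matrix:
\begin{itemize}
\item The sampled thresholds and the bad entries are taken from the original matrix.
\item A full session is simulated by a session on the original matrix. We keep a list of the remaining copies of each column, delete the column when its last copy is deleted, and answer a successful find with any remaining copy.
\item The final graph search scans an original row only when its first copy is reached, and it reaches all copies of a column at once.
\end{itemize}

\begin{theorem}\label{thm:transport}
The bottleneck transportation problem on an $n\times n$ matrix of real costs, with positive integer supplies and demands of total at most $n\log^{O(1)}n$, can be solved by a Las Vegas algorithm in $O(n^2)$ expected time.
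\end{theorem}

\end{document}
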